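\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\D}{\mathrm{D}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Slow motion beyond trim lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomas and Williams showed that rowmotion on a trim lattice, and more generally on an independence poset, can be computed in slow motion: it is a product of flips, one for each label. We extend their theorem to a family of posets indexed by all simplicial complexes on an ordered vertex set, and we characterize this family by a local condition on labels. The flag complexes recover the independence posets. We also prove a converse: rowmotion on a semidistributive lattice can be computed in slow motion if and only if the lattice is trim. Finally, we show that if labels may be repeated, then rowmotion is a product of flips on every semidistrim lattice.
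\end{abstract}

\maketitle

\section{Introduction}

Let $\Po$ be a finite nonempty poset, and call its cover relations \emph{edges}. Following \cite{TW}, a \emph{labelling} gives each edge a label, in such a way that edges with a common endpoint have different labels. We assume that every label is used. Write $\D(x)$ and $\U(x)$ for the sets of labels on the edges going down and going up from $x$. The labelling is \emph{descriptive} if $\D$ and $\U$ are injective and have the same image. In that case \emph{rowmotion} is the permutation of $\Po$ defined by
\[\U(\row(x))=\D(x).\]
The involution $\flip_i$ exchanges the two endpoints of each edge labelled $i$ and fixes all other elements. Rowmotion is \emph{computed in slow motion} by an ordering $1,\dots,n$ of the labels if
\[\row=\flip_n\circ\cdots\circ\flip_1.\]

\subsection{Motivation: trim lattices and independence posets}
A lattice is \emph{trim} if it is extremal and left modular \cite{Tho}. Its labels are partially ordered by its \emph{Galois poset}. Our starting point is the following generalization of a theorem of Cameron and Fon-der-Flaass on distributive lattices \cite{CF}.

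\begin{theorem}[{\cite[Theorem 1.3]{TW}}]\label{thm:tw}
The left modular labelling of a trim lattice is descriptive, and each linear extension of the Galois poset computes rowmotion in slow motion.
\end{theorem}

Thomas and Williams later extended this to the \emph{independence posets} of acyclic directed graphs \cite[Theorem 1.8]{TW2}, which we believe to be the largest family for which slow motion was known. Rowmotion itself is defined more widely: on semidistributive lattices by Barnard \cite{Bar}, and on \emph{semidistrim} lattices, which include both the semidistributive and the trim ones, by Defant and Williams \cite{DW}. The problem of slow motion on semidistributive lattices is raised in \cite[Section 1.4]{TW}, where it is solved for the extremal ones.

\subsection{Generalization: simplicial complexes}
Suppose that the set of labels is $[n]=\{1,\dots,n\}$. For $S\subseteq[n]$, write $S_{<i}=\{s\in S:s<i\}$, and define $S_{\le i}$ and $S_{>i}$ similarly. The sets
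\[\M_t(x):=\U(x)_{\le t}\cup\D(x)_{>t}\qquad(0\le t\le n)\]
interpolate between $\M_0=\D$ and $\M_n=\U$.

\begin{definition}
A labelling is \emph{triangular} if each edge $u\lessdot v$, with label $i$, satisfies
\[\D(u)_{>i}=\D(v)_{>i}\quad\text{and}\quad\U(u)_{<i}=\U(v)_{<i}.\]
For a descriptive labelling, rowmotion is computed in \emph{steady} slow motion if
\[\M_t(\flip_t\circ\cdots\circ\flip_1(x))=\D(x)\quad\text{for all $x$ and all $t$.}\]
\end{definition}

The case $t=n$ of steady slow motion is ordinary slow motion. The other cases say that each label of $\D(x)$ points down until it is flipped, and points up afterwards.

In Section~\ref{sec:complexes} we construct, for every simplicial complex $\Delta$ with vertex set $[n]$, a labelled poset $\Po(\Delta)$ whose sets of downward labels are the faces of $\Delta$.

\begin{theorem}\label{thm:main}
For a poset $\Po$ labelled by $[n]$, the following are equivalent:
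\begin{enumerate}[\rm(1)]
\item $\Po$ has a minimum and its labelling is triangular;
\item the labelling is descriptive and rowmotion is computed in steady slow motion;
\item $\Po\simeq\Po(\Delta)$ as labelled posets, for a unique simplicial complex $\Delta$ on $[n]$.
\end{enumerate}
The labelled poset $\Po(\Delta)$ is an independence poset if and only if $\Delta$ is flag. The lattices of the form $\Po(\Delta)$ are exactly the trim lattices.
\end{theorem}

\subsection{A converse for semidistributive lattices}
Our second theorem does not assume steadiness. It shows that among trim and semidistributive lattices, with their usual labellings, Theorem~\ref{thm:tw} gives every lattice and every ordering for which slow motion is possible.

\begin{theorem}\label{thm:converse}
Let $\LL$ be a semidistributive or trim lattice, and let $s_1,\dots,s_r$ be distinct labels. Then $\row=\flip_{s_r}\circ\cdots\circ\flip_{s_1}$ if and only if $\LL$ is trim and $s_1,\dots,s_r$ is a linear extension of its Galois poset.
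\end{theorem}

Some hypothesis is needed here, as the converse fails for general lattices with descriptive labellings (Section~\ref{sec:diamond}). For the remaining semidistrim lattices we prove the converse only under an extra assumption on the walks (Proposition~\ref{prop:steady}), and we do not know whether it can be removed.

\subsection{Repeated flips}
By Theorem~\ref{thm:converse}, on a semidistributive lattice that is not trim, any expression for rowmotion in terms of flips must repeat a label. Such an expression always exists.

\begin{theorem}\label{thm:group}
On every semidistrim lattice $\LL$, rowmotion is a product of flips. If the Galois graph of $\LL$ is connected, then the flips generate a group containing the alternating group $\Alt(\LL)$.
\end{theorem}

\subsection{Organization}
We prove Theorem~\ref{thm:main} in Section~\ref{sec:complexes}. Section~\ref{sec:semidistrim} collects what we need about semidistrim lattices. Theorems~\ref{thm:converse} and~\ref{thm:group} are proved in Sections~\ref{sec:converse} and~\ref{sec:group}. Section~\ref{sec:examples} discusses related work and gives examples.

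\section{Slow Motion for Simplicial Complexes}\label{sec:complexes}

\subsection{Triangular labellings}
The definitions of a labelling and of triangularity make sense for a directed graph, with $\D(x)$ and $\U(x)$ the labels of the edges entering and leaving $x$. Note that $\D(x)\cap\U(x)=\emptyset$.

\begin{lemma}\label{lem:path}
In a directed graph with a triangular labelling, consider a nonempty directed path from $x$ to $y$, with smallest label $l$ and largest label $k$. Each of $l$ and $k$ occurs once on the path, and
\[k=\max(\D(x)\mathbin{\triangle}\D(y))\in\D(y),\qquad l=\min(\U(x)\mathbin{\triangle}\U(y))\in\U(x).\]
Consequently the graph is the Hasse diagram of a poset.
\end{lemma}

\begin{proof}
Every edge of the path preserves $\D_{>k}$. An edge with label less than $k$ also preserves whether $k\in\D$, while an edge labelled $k$ goes from a vertex with $k\notin\D$ to one with $k\in\D$. This proves the statements about $k$, and those about $l$ are dual. In particular $x\ne y$, so the graph is acyclic. If there is also an edge from $x$ to $y$ labelled $i$, then applying these statements to that edge gives $k=i=l$. So the path is that edge.
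\end{proof}

\begin{lemma}\label{lem:mixed}
A labelling is triangular if and only if $\M_i\circ\flip_i=\M_{i-1}$ for all $i$.
\end{lemma}

\begin{proof}
If no edge labelled $i$ meets $x$, then $\M_i(x)=\M_{i-1}(x)$. For an edge $u\lessdot v$ labelled $i$, we have
\begin{align*}
\M_{i-1}(u)&=\U(u)_{<i}\cup\D(u)_{>i}, & \M_i(u)&=\M_{i-1}(u)\sqcup\{i\},\\
\M_i(v)&=\U(v)_{<i}\cup\D(v)_{>i}, & \M_{i-1}(v)&=\M_i(v)\sqcup\{i\}.
\end{align*}
So each of $\M_i(v)=\M_{i-1}(u)$ and $\M_i(u)=\M_{i-1}(v)$ is equivalent to triangularity at this edge.
\end{proof}

\subsection{The poset of a simplicial complex}
Let $\Delta$ be a simplicial complex with vertex set $[n]$. Striker's \emph{toggle} $\tau_i$ is the involution of $\Delta$ that sends $F$ to $F\mathbin{\triangle}\{i\}$ if this is a face, and fixes $F$ otherwise \cite{Str}.

\begin{definition}
The elements of $\Po(\Delta)$ are the sequences of faces $x=(x_0,\dots,x_n)$ such that $x_i=\tau_i(x_{i-1})$ for all $i$. Any one term determines the sequence. For each $i$ and each face $F$ with $i\notin F$ and $F\cup\{i\}\in\Delta$, draw an edge labelled $i$ from $u$ to $v$, where
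\[(u_{i-1},u_i)=(F,F\cup\{i\}),\qquad(v_{i-1},v_i)=(F\cup\{i\},F).\]
\end{definition}

\begin{proposition}\label{prop:construct}
This graph is the Hasse diagram of a poset with a minimum. Its labelling is triangular, and $\M_t(x)=x_t$ for all $x$ and $t$.
\end{proposition}

\begin{proof}
Only $\tau_i$ can change whether $i$ belongs to a face, and since $\Delta$ is closed under taking subsets, $\tau_i$ removes $i$ whenever it is present. So an edge labelled $i$ enters $x$ exactly when $i\in x_0$, an edge labelled $i$ leaves $x$ exactly when $i\in x_n$, and at most one edge labelled $i$ meets $x$. Hence $\D(x)=x_0$, $\U(x)=x_n$, and $\M_t(x)=x_t$. For an edge as in the definition, $\D(u)_{>i}=F_{>i}=\D(v)_{>i}$ and $\U(u)_{<i}=F_{<i}=\U(v)_{<i}$. By Lemma~\ref{lem:path}, the graph is a Hasse diagram. Its only minimal element is the sequence with $x_0=\emptyset$.
\end{proof}

\begin{proposition}\label{prop:classify}
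Let $\Po$ be a poset with a minimum and a triangular labelling. Then $\Delta=\{\D(x):x\in\Po\}$ is a simplicial complex, and $\Po\simeq\Po(\Delta)$ as labelled posets.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mixed}, the number $N(S)$ of elements $x$ with $\M_t(x)=S$ does not depend on $t$. If $i\in S$ and $\M_{i-1}(x)=S$, then $i\in\D(x)$, so $\M_i(x)=S\setminus\{i\}$. Therefore $N(S)\le N(S\setminus\{i\})$. Since $N(\emptyset)=1$, it follows that $\Delta$ is a simplicial complex and that each $\M_t$ is a bijection from $\Po$ to $\Delta$.

We claim that $\M_i=\tau_i\circ\M_{i-1}$. Let $F=\M_{i-1}(x)$, so that $\M_i(x)$ agrees with $F$ away from $i$. We have just treated the case $i\in F$. If $F\cup\{i\}\notin\Delta$, then necessarily $\M_i(x)=F$. In the remaining case, the element $v\ne x$ with $\M_{i-1}(v)=F\cup\{i\}$ has $\M_i(v)=F$, and injectivity forces $\M_i(x)=F\cup\{i\}$.

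Thus $x\mapsto(\M_0(x),\dots,\M_n(x))$ is a bijection from $\Po$ to $\Po(\Delta)$. It respects the labelled edges and their directions, because in both posets $\flip_i=\M_i^{-1}\circ\M_{i-1}$ and the upper end of an edge labelled $i$ is the one with $i\in\M_0$.
\end{proof}

As in Theorem~\ref{thm:tw}, only a partial order on the labels matters. Let $\ell(\Delta)$ be the partial order on $[n]$ generated by the relations $i<k$ for which $i$ and $k$ lie in a common minimal nonface.

\begin{proposition}
Every linear extension of $\ell(\Delta)$ computes rowmotion on $\Po(\Delta)$ in slow motion.
\end{proposition}

\begin{proof}
For the ordering $1,\dots,n$ this follows from Proposition~\ref{prop:construct} and Lemma~\ref{lem:mixed}. It suffices to show that every linear extension produces the same labelled poset when elements are named by their downward labels. With this naming, $\flip_i=\pi^{-1}\tau_i\pi$, where $\pi$ is the composite of the toggles preceding $\tau_i$.

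If no minimal nonface contains both $i$ and $k$, then $F\cup\{i,k\}$ is a face whenever $F\cup\{i\}$ and $F\cup\{k\}$ are, so $\tau_i$ and $\tau_k$ commute. Exchanging such labels when they are consecutive therefore changes none of the flips. Any two linear extensions are related by exchanges of this kind.
\end{proof}

\subsection{Flag complexes and lattices}
We use the following criterion \cite[Theorem 3.4 and Corollary 3.5]{TW}. Let $z_0\lessdot\cdots\lessdot z_n$ be a longest chain in an extremal lattice, and number the join- and meet-irreducibles so that $z_i=z_{i-1}\vee j_i$ and $z_{i-1}=z_i\wedge m_i$. The lattice is trim if and only if each edge $u\lessdot v$ admits an index $i$ with $j_i\le v$ and $u\le m_i$. This index is then the left modular label of the edge.

\begin{proposition}\label{prop:lattice}
If $\Po(\Delta)$ is a lattice, then it is trim. It has a longest chain with labels $1,\dots,n$ in this order, and its labelling is the left modular labelling for that chain.
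\end{proposition}

\begin{proof}
Define $z_t$, $j_i$, and $m_i$ by $\M_t(z_t)=\emptyset$, $\D(j_i)=\{i\}$, and $\U(m_i)=\{i\}$. Taking $F=\emptyset$ in the definition of the edges gives a chain $z_0\lessdot\cdots\lessdot z_n$ with labels $1,\dots,n$. The $j_i$ are all the join-irreducibles and the $m_i$ are all the meet-irreducibles, so the lattice is extremal.

We claim that $j_i\le v$ whenever $i\in\D(v)$. Let $v$ be a minimal counterexample, and let $u\lessdot v$ have label $i$. Since $v\ne j_i$, there is an edge $u'\lessdot v$ with some label $k\ne i$. If $k<i$, then $i\in\D(u')$ and $j_i\le u'<v$. So $k>i$, and triangularity gives
\[\U(u)_{<i}=\U(v)_{<i}=\U(u')_{<i},\qquad i\in\U(u),\qquad i\notin\U(u').\]
Starting from either $u$ or $u'$, descend along edges with labels at least $i$ for as long as possible. We reach an element $b$ with $\M_{i-1}(b)=\U(v)_{<i}$, and hence the same element in both cases. Thus $b\le w:=u\wedge u'$.

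By Lemma~\ref{lem:path}, saturated chains from $b$ to $u$ or $u'$ use only labels that are at least $i$. The same then holds for chains from $w$. Since $i\in\U(u)$, a saturated chain from $w$ to $u$ does not use $i$, and so $i\in\U(w)$. Since $i\notin\U(u')$, a saturated chain from $w$ to $u'$ does use $i$. The upper end of that edge lies strictly below $v$, and by minimality it lies above $j_i$. This contradiction proves the claim. Dually, $u\le m_i$ whenever $i\in\U(u)$.

In particular $j_i\le z_i$. Since $\D(z_{i-1})\subseteq[i-1]$, Lemma~\ref{lem:path} shows that $j_i\not\le z_{i-1}$. So $z_i=z_{i-1}\vee j_i$, and dually $z_{i-1}=z_i\wedge m_i$. The criterion now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:construct} and~\ref{prop:classify} show that (1) and (3) are equivalent. The labelling of $\Po(\Delta)$ is descriptive, so (3) implies (2) by Lemma~\ref{lem:mixed}. If (2) holds, then only one element has no downward labels, and $\M_t\circ\flip_t=\M_{t-1}$ for all $t$. By Lemma~\ref{lem:mixed} again, (1) holds.

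We recall from \cite[Section 1]{TW2} that the independence poset of an acyclic directed graph $G$ has a minimum, is labelled by the vertices of $G$, and has the independent sets of $G$ as its sets of downward labels. A flip at $g$ preserves the downward labels that are not below $g$, and the upward labels that are not above $g$, in the order generated by $G$. The labelling is therefore triangular for any linear extension of this order. By Proposition~\ref{prop:classify}, the poset is $\Po(\Delta)$ for the complex $\Delta$ of independent sets of $G$. This complex is flag. Every flag complex on $[n]$ arises in this way, by orienting its missing edges from the larger vertex to the smaller.

Finally, every trim lattice is an independence poset \cite[Theorem 1.7]{TW2}, and Proposition~\ref{prop:lattice} shows that no other lattices occur.
\end{proof}

\section{Semidistrim Lattices}\label{sec:semidistrim}

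\subsection{Labels and Galois graphs}
We need only the following properties of a semidistrim lattice $\LL$, all from \cite[Sections 5--7]{DW}. Its join-irreducibles $j_s$ and meet-irreducibles $m_s$ are indexed by a common set $V$, with $j_s\not\le m_s$. The \emph{Galois graph} $G$ on $V$ has an arrow $s\to s'$ when $s\ne s'$ and $j_s\not\le m_{s'}$. Adjacency, independence, and connectedness refer to the underlying undirected graph.
\begin{enumerate}[(S1)]
\item Each edge $u\lessdot v$ has a unique $s\in V$ with $j_s\le v$ and $u\le m_s$, and this is its label. It follows that $v=u\vee j_s$ and $u=v\wedge m_s$.
\item The maps $\D$ and $\U$ are bijections from $\LL$ to the set of independent sets of $G$, and $x=\bigvee_{s\in\D(x)}j_s=\bigwedge_{s\in\U(x)}m_s$.
\item Each interval $[u,v]$ is semidistrim. Its labels are the $s$ with $j_s\le v$ and $u\le m_s$, with irreducibles $u\vee j_s$ and $v\wedge m_s$. Its labelling and Galois graph are restricted from those of $\LL$.
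\item If $|\LL|>1$, then $\LL=[\hat0,m_a]\sqcup[j_a,\hat1]$ for some $a\in V$.
\end{enumerate}
The dual of a semidistrim lattice is semidistrim, with the same labels. Semidistributive lattices and trim lattices are semidistrim \cite[Theorem 6.2]{DW}, and (S1) is their usual labelling. For a trim lattice $G$ is acyclic, and the Galois poset is generated by the relations $s>s'$ for $s\to s'$.

\subsection{Decompositions}\label{sec:decomp}
By Markowsky's representation theorem (\cite{Mar}, see \cite[Theorem 2.1]{TW}), the map $x\mapsto(\{s:j_s\le x\},\{s:x\le m_s\})$ identifies $\LL$ with the lattice of maximal pairs of disjoint subsets of $V$ with no arrow from the first to the second. Hence $\LL$ is a product of lattices $\LL_C$, one for each connected component $C$ of $G$. The factor $\LL_C$ is isomorphic to the interval $[\hat0,\bigvee_{s\in C}j_s]$, so it is semidistrim with Galois graph $C$. For $s\in C$, the conditions $j_s\le x$, $s\in\D(x)$, and $s\in\U(x)$ depend only on the $C$-coordinate of $x$, and $\flip_s$ acts only on that coordinate.

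Now fix $a$ as in (S4). Put $\LL_0=[\hat0,m_a]$ and $\LL^0=[j_a,\hat1]$, and
\[I=\{s:s\to a\},\qquad O=\{s:a\to s\},\qquad K=V\setminus(I\cup O\cup\{a\}).\]
Let $X$ and $Y$ be the sets of upper and lower ends of the edges labelled $a$.

\begin{lemma}\label{lem:cut}
The edges joining $\LL_0$ to $\LL^0$ are those labelled $a$. The sets $I$ and $O$ are disjoint, the labels of $\LL^0$ are $K\cup I$, and the labels of $\LL_0$ are $K\cup O$. Moreover,
\[X=\{x\in\LL^0:\D(x)\cap I=\emptyset\},\qquad Y=\{y\in\LL_0:\U(y)\cap O=\emptyset\}.\]
\end{lemma}

\begin{proof}
The first statement follows from (S1). By (S3), a label $s\ne a$ occurs in $\LL^0$ exactly when $s\notin O$, and in $\LL_0$ exactly when $s\notin I$. It occurs in at least one of them, so $I\cap O=\emptyset$. By independence, $X$ is contained in the first displayed set. By (S2), applied to $\LL$ and to $\LL^0$, both sets are equinumerous with the independent subsets of $K$. The argument for $Y$ is dual.
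\end{proof}

\section{Slow Motion Forces Trimness}\label{sec:converse}

Let $\LL$ be semidistrim, and suppose that $\row=\flip_{s_r}\circ\cdots\circ\flip_{s_1}$ for distinct labels $s_1,\dots,s_r$. For an independent set $S$, the \emph{walk of $S$} is the sequence $p_0(S),\dots,p_r(S)$ defined by
\[\D(p_0(S))=S,\qquad p_t(S)=\flip_{s_t}(p_{t-1}(S)).\]
Thus $\U(p_r(S))=S$. Each $p_t$ is a bijection onto $\LL$, so each edge with label $s_t$ is descended by exactly one walk.

\subsection{Where the walks descend}

\begin{lemma}\label{lem:first}
If $\LL$ is semidistributive or trim, then there is a linear order $\prec$ on $V$ such that the label of each edge $u\lessdot v$ is the $\prec$-first $s$ with $j_s\le v$ and $j_s\not\le u$.
\end{lemma}

\begin{proof}
For a trim lattice this is the definition of the left modular labelling \cite[Theorem 2.14]{TW}. In a semidistributive lattice, the label of $u\lessdot v$ indexes the least element $z$ with $u\vee z=v$ \cite[Section 6.1]{TW}, so any linear extension of the poset of join-irreducibles will do.
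\end{proof}

\begin{proposition}\label{prop:descend}
Suppose that $\LL$ has an order $\prec$ as in Lemma~\ref{lem:first}. Then every label is among $s_1,\dots,s_r$, and the walk of $S$ descends an edge labelled $c$ if and only if $c\in S$.
\end{proposition}

\begin{proof}
Call $c$ \emph{good} if the walk of every $S$ containing $c$ descends an edge labelled $c$. A good label is among $s_1,\dots,s_r$, as we see by taking $S=\{c\}$. By (S2), the number of edges labelled $c$ equals the number of independent sets containing $c$. So if $c$ is good, then no other walk descends an edge labelled $c$. It remains to show that all labels are good.

Let $c$ be the $\prec$-first label that is not good, and choose $S\ni c$ whose walk descends no edge labelled $c$. This walk starts in $[j_c,\hat1]$. It ends in $[\hat0,m_c]$, which is disjoint from $[j_c,\hat1]$. It therefore descends an edge $u\lessdot v$ with $j_c\le v$ and $j_c\not\le u$. The label $f$ of this edge is not $c$, so $f\prec c$. Hence $f$ is good, and $f\in S$. Since $S$ is independent, $j_c\le m_f$. But then $j_c\le v\wedge m_f=u$, a contradiction.
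\end{proof}

\subsection{From descents to steadiness}
The next two results hold for all semidistrim lattices.

\begin{lemma}\label{lem:persist}
Let $u\lessdot v$ have label $e$, and let $c\in\U(v)$ be nonadjacent to $e$. Then $c\in\U(u)$.
\end{lemma}

\begin{proof}
Put $w=u\vee j_c$. We have $w\le v\vee j_c$, and also $w\le m_e$ because $j_c\le m_e$. Therefore
\[w\wedge m_c\le(v\vee j_c)\wedge m_c\wedge m_e=v\wedge m_e=u.\]
Since $j_c\le w$ and $u\le v\le m_c$, the interval $[u,w]$ contains an edge labelled $c$, by (S3). Its lower end is at most $w\wedge m_c$, and so equals $u$.
\end{proof}

\begin{proposition}\label{prop:steady}
Suppose that, for every $S$, the labels of the edges descended by the walk of $S$ are exactly the elements of $S$. Then $\LL$ is trim, and $s_1,\dots,s_r$ is a linear extension of its Galois poset.
\end{proposition}

\begin{proof}
The hypothesis implies that all labels occur, so we rename them to have $s_t=t$ and $r=n$. Fix a label $c$, and let $Y_c=\{y:c\in\U(y)\}$. We show by induction on $t\ge c$ that
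\begin{equation}\label{eq:fill}
p_t(S)\in Y_c\iff c\in S.
\end{equation}
For $t=c$ this is the hypothesis. For $t>c$, it suffices to show that $\flip_t$ preserves $Y_c$.

Among the edges labelled $t$, let $E^+$ consist of those whose upper end is in $Y_c$, and $E^-$ of those whose lower end is in $Y_c$. Let $q$ be the number of independent sets containing both $c$ and $t$. By (S2), $|E^-|=q$. By \eqref{eq:fill} at time $t-1$, the edges of $E^+$ are those descended at time $t$ by the walks of the sets containing $c$. The hypothesis then gives $|E^+|=q$. If $q>0$, then $c$ and $t$ are nonadjacent, and $E^+\subseteq E^-$ by Lemma~\ref{lem:persist}. In all cases $E^+=E^-$, which proves \eqref{eq:fill}.

Now dualize $\LL$ and reverse the order of the flips. Each walk is traversed backwards and descends the same edges, so the hypothesis is preserved. Here \eqref{eq:fill} says that, for $t<c$, we have $c\in\D(p_t(S))$ if and only if $c\in S$. Together the two statements give $\M_t(p_t(S))=S$ for all $t$, so the slow motion is steady.

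By Theorem~\ref{thm:main} and Proposition~\ref{prop:lattice}, $\LL$ is trim and has a chain $z_0\lessdot\cdots\lessdot z_n$ with labels $1,\dots,n$. For $i<k$ we get $j_i\le z_i\le z_{k-1}\le m_k$, so there is no arrow $i\to k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Sufficiency is Theorem~\ref{thm:tw}. Necessity follows from Lemma~\ref{lem:first} and Propositions~\ref{prop:descend} and~\ref{prop:steady}.
\end{proof}

\section{The Flip Group of a Semidistrim Lattice}\label{sec:group}

Write $\Gamma(\LL)$ for the group generated by the flips of a semidistrim lattice $\LL$. It is transitive, since the Hasse diagram is connected. Permutations are composed from right to left, and we use the notation of Section~\ref{sec:decomp}.

\subsection{The sign of rowmotion}

\begin{lemma}\label{lem:sign}
The sign of rowmotion on $\LL$ is $(-1)^{N}$, where $N$ is the number of edges of $\LL$.
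\end{lemma}

\begin{proof}
We use induction on $|\LL|$, the case $|\LL|=1$ being trivial. Let $\rho$ act as the rowmotion of $\LL_0$ on $\LL_0$ and as the rowmotion of $\LL^0$ on $\LL^0$. For independent $T\subseteq K$, let $y_0(T)\in\LL_0$ and $y^0(T)\in\LL^0$ be the elements whose upward labels within these intervals are $T$. By Lemma~\ref{lem:cut}, their upward labels in $\LL$ are $T\cup\{a\}$ and $T$, respectively.

Suppose that $x$ has downward labels $T$ within the interval containing it. If $T\not\subseteq K$, then $\row(x)=\rho(x)$. If $T\subseteq K$, then $\D(x)=T\cup\{a\}$ for $x\in\LL^0$ and $\D(x)=T$ for $x\in\LL_0$, so $\{\row(x),\rho(x)\}=\{y_0(T),y^0(T)\}$. Thus $\row\circ\rho^{-1}$ is the product of the transpositions $(y_0(T)\ y^0(T))$. There is one of these for each edge labelled $a$.
\end{proof}

\subsection{The alternating group}
We use two standard facts. A group generated by $3$-cycles is the product of the alternating groups on its orbits. If the supports of permutations $g$ and $g'$ meet in a single point $x$, then $gg'g^{-1}g'^{-1}$ is the $3$-cycle $(x\ \,g(x)\ \,g'(x))$.

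\begin{proposition}\label{prop:alt}
If $G$ is connected, then $\Gamma(\LL)\supseteq\Alt(\LL)$.
\end{proposition}

\begin{proof}
We use induction on $|\LL|$, and may assume that $G$ has at least two vertices. Then $I\cup O\ne\emptyset$, and by duality we may assume that $I\ne\emptyset$. Put $\Gamma=\Gamma(\LL)$ and $t=\flip_a$.

Call a component of the Galois graph of $\LL^0$ \emph{active} if it meets $I$, and a component of the Galois graph of $\LL_0$ \emph{active} if it meets $O$. Every label $s\ne a$ lies in an active component on at least one side, as we see from a shortest path in $G$ from $s$ to $I\cup O$.

Let $C$ be an active component for $\LL^0$, with corresponding factor $\LL_C$ of $\LL^0$. Call an element of $\LL_C$ \emph{outer} if it has a downward label in $I$, and \emph{inner} otherwise. By Lemma~\ref{lem:cut}, $X$ consists of the elements of $\LL^0$ whose active coordinates are all inner.

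\medskip
\emph{Step I: subgroups acting on one coordinate.}
Let $N_C$ be generated by the conjugates of the flips $\flip_c$, for $c\in C\cap I$, under the group $\langle\flip_s:s\in C\rangle$. This subgroup of $\Gamma$ fixes $\LL_0$ pointwise and acts on $\LL^0$ only in the $C$-coordinate. There it induces a nontrivial normal subgroup of $\Gamma(\LL_C)$, and $\Gamma(\LL_C)\supseteq\Alt(\LL_C)$ by induction.

If $|\LL_C|\ge5$, then this normal subgroup contains $\Alt(\LL_C)$. If some $\flip_c$ with $c\in C\cap I$ is a transposition of $\LL_C$, then it is all of $\Sym(\LL_C)$. The latter holds when there is only one outer element. It also holds when $|\LL_C|\le4$, since a connected graph with at most four independent sets is complete.

In all cases $N_C$ is transitive on $\LL_C$. Moreover, for each inner $b\in\LL_C$, some element of $N_C$ sends $b$ to an outer element and fixes the other inner elements: use a $3$-cycle if there are at least two outer elements, and a transposition otherwise.

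\medskip
\emph{Step II: $\Gamma$ contains a $3$-cycle whose support meets both $\LL_0$ and $\LL^0$.}
Write the edges labelled $a$ as $y_e\lessdot x_e$, and fix one of them, $y\lessdot x$. Let $C_1,\dots,C_m$ be the active components for $\LL^0$. Choose $k_i\in N_{C_i}$ as at the end of Step~I, taking for $b$ the $C_i$-coordinate of $x$. Let $E_i$ be the set of edges $e$ such that $x_e$ agrees with $x$ in the coordinates $C_1,\dots,C_i$. Then
\[h_1:=tk_1tk_1^{-1}=\prod_{e\in E_1}(y_e\ \ k_1x_e\ \ x_e),\]
a product of disjoint $3$-cycles. We claim that for $2\le i\le m$, the group $\Gamma$ contains
\[h_i:=\prod_{e\in E_i}(y_e\ \ k_1x_e\ \ k_ik_1x_e).\]
Indeed, let $h'=k_ih_{i-1}k_i^{-1}$. In the cycle of $h_{i-1}$ indexed by $e$, both points of $\LL^0$ have the same inner $C_i$-coordinate as $x_e$. If $e\notin E_i$, then $k_i$ fixes the three points of this cycle. If $e\in E_i$, then $k_i$ fixes $y_e$ and gives the other two points an outer $C_i$-coordinate, which moves them out of the support of $h_{i-1}$. So the commutator of $h_{i-1}$ and $h'$ can be computed separately for each $e$, and the second standard fact shows that it equals $h_i$.

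If $O=\emptyset$, then all components for $\LL^0$ are active. In this case $E_m$ is a single edge, and $h_m$ is the required $3$-cycle.

Suppose that $O\ne\emptyset$. Put $g=k_1$ if $m=1$, and $g=th_mt$ otherwise. The support of $g$ lies in $\LL^0$ and meets $X$ in $\{x_e:e\in E_m\}$, and $g(x)\notin X$. Dually, there is $g'\in\Gamma$ whose support lies in $\LL_0$ and meets $Y$ in $\{y_e:e\in E'\}$, with $g'(y)\notin Y$. Here $E'$ is the set of edges $e$ such that $y_e$ agrees with $y$ in all active coordinates of $\LL_0$. The supports of $g$ and $tg't$ therefore meet in $\{x_e:e\in E_m\cap E'\}$.

This set is $\{x\}$. To see this, let $e\in E_m\cap E'$ and $s\in K$. Since $y_e=x_e\wedge m_a$ and $j_s\le m_a$, we have $j_s\le x_e$ if and only if $j_s\le y_e$. As $s$ lies in an active component on one of the two sides, it follows that $j_s\le x_e$ if and only if $j_s\le x$. By (S2), each element of $X$ is the join of $j_a$ and the $j_s$ below it with $s\in K$. So $x_e=x$.

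The commutator of $g$ and $tg't$ is thus a $3$-cycle, and it moves both $x\in\LL^0$ and $g'(y)\in\LL_0$.

\medskip
\emph{Step III: conclusion.}
The $3$-cycles in $\Gamma$ generate a normal subgroup. By Step~II, it has an orbit $B$ meeting both $\LL_0$ and $\LL^0$, and it contains $\Alt(B)$. By normality, any element of $\Gamma$ that sends some point of $B$ into $B$ preserves $B$.

Fix $z\in B\cap\LL^0$, and let $C$ be an active component for $\LL^0$. The group $N_C$ fixes $B\cap\LL_0$ pointwise, so it preserves $B$. By transitivity, $B$ contains every element obtained from $z$ by changing its $C$-coordinate. Hence $\flip_s$ preserves $B$ for each $s\in C$. Also, $B$ contains an element of $\LL^0$ with an outer coordinate. That element is fixed by $t$, so $t$ preserves $B$. The dual argument applies to the labels in the active components for $\LL_0$. So all flips preserve $B$, and $B=\LL$.
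\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
The second statement is Proposition~\ref{prop:alt}. For the first, rowmotion acts coordinatewise on $\LL=\prod_C\LL_C$ and each flip acts on a single coordinate, so we may assume that $G$ is connected. If some flip is odd, then $\Gamma(\LL)=\Sym(\LL)$. Otherwise each label occurs on an even number of edges, and $\row\in\Alt(\LL)\subseteq\Gamma(\LL)$ by Lemma~\ref{lem:sign}.
\end{proof}

\section{History and Examples}\label{sec:examples}

\subsection{History}
Toggles on arbitrary families of sets are due to Striker \cite{Str}. The idea of writing flips as conjugates of toggles goes back to Joseph's comparison of toggles on order ideals with toggles on antichains \cite{Jos}. Toggles on independent sets appear in \cite{TW2}, where they compute rowmotion by ``deformotion.'' Our construction of $\Po(\Delta)$ builds on these works.

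Cameron and Fon-der-Flaass proved Proposition~\ref{prop:alt} for distributive lattices \cite{CF}, and our induction follows their strategy of producing a $3$-cycle. Striker proved analogous results for other toggle groups \cite{Str}, and Adenbaum and Wilson studied the groups generated by general proper edge colourings \cite{AW}. A different extension of rowmotion, to all finite posets and using linear algebra in place of flips, is the echelonmotion of \cite{Ech}.

For semidistributive lattices, extremality, left modularity, and shellability are known to be equivalent \cite{TW,Muh,CS}. Theorem~\ref{thm:converse} adds slow motion to this list.

\subsection{The boundary of a triangle}
Let $\Delta$ consist of the proper subsets of $[3]$. The elements of $\Po(\Delta)$ have the following labels.
\[\begin{array}{c|ccccccc}
\D&\emptyset&1&2&3&12&13&23\\\hline
\U&12&23&13&1&3&2&\emptyset
\end{array}\]
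Name each element by $\D$. The edges labelled $1$ are $\emptyset\lessdot1$, $2\lessdot12$, and $3\lessdot13$. Those labelled $2$ are $\emptyset\lessdot2$, $1\lessdot12$, and $13\lessdot23$. Those labelled $3$ are $2\lessdot3$, $1\lessdot13$, and $12\lessdot23$. Rowmotion has orbits $(\emptyset,23,1,3,12)$ and $(2,13)$.

Even without its labels, this is not an independence poset. Three of its elements cover exactly one element, so the graph would have three vertices, and no such graph has seven independent sets.

\subsection{Weak order}
Graded trim lattices are distributive \cite[Theorem 2]{Tho}. By Theorem~\ref{thm:converse}, weak order on a finite Coxeter group therefore admits slow motion only when all simple reflections commute. The case of $\mathfrak{S}_3$ was observed in \cite{TW}. Its two maximal chains have labels $a,c,b$ and $b,d,a$, read upwards. Flipping at $d,a,d,c,b,d$, in this order, computes rowmotion, which illustrates Theorem~\ref{thm:group}.

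\subsection{A lattice that is not trim}\label{sec:diamond}
Consider the lattice with elements $\hat0$, $\hat1$, and six atoms $x_1,\dots,x_6$. Let $i\mapsto i'$ be the involution $(1\,2)(3\,4)(5\,6)$. Label $\hat0\lessdot x_i$ by $i$ and $x_i\lessdot\hat1$ by $i'$. This labelling is descriptive, and rowmotion exchanges $\hat0$ with $\hat1$ and each $x_i$ with $x_{i'}$. For $k=1,2,3$ we have
\[\flip_{2k}\circ\flip_{2k-1}=(\hat0\ \,\hat1)(x_{2k-1}\ \,x_{2k}).\]
Hence $\row=\flip_6\circ\cdots\circ\flip_1$, although the lattice is not extremal. So steadiness cannot be dropped from Theorem~\ref{thm:main}, even for lattices.

\subsection{Semidistrim lattices}
Our proof of Theorem~\ref{thm:converse} applies to every semidistrim lattice with an order as in Lemma~\ref{lem:first}. We leave the general case open.

\begin{question}
If rowmotion on a semidistrim lattice can be computed in slow motion, must the lattice be trim?
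\end{question}

\begin{thebibliography}{TW19b}

\bibitem[AW24]{AW} B.~Adenbaum and A.~Wilson, \emph{Coloring groups}, Discrete Math. Theor. Comput. Sci. \textbf{26} (2024), no.~2.

\bibitem[Bar19]{Bar} E.~Barnard, \emph{The canonical join complex}, Electron. J. Combin. \textbf{26} (2019).

\bibitem[CF95]{CF} P.~Cameron and D.~Fon-der-Flaass, \emph{Orbits of antichains revisited}, European J. Combin. \textbf{16} (1995), 545--554.

\bibitem[CS26]{CS} S.~Chen and A.~Segovia, \emph{Shellability of semidistributive lattices}, arXiv:2609.07382.

\bibitem[D+25]{Ech} C.~Defant, Y.~Jiang, R.~Marczinzik, A.~Segovia, D.~Speyer, H.~Thomas, and N.~Williams, \emph{Rowmotion and echelonmotion}, arXiv:2507.18230.

\bibitem[DW23]{DW} C.~Defant and N.~Williams, \emph{Semidistrim lattices}, Forum Math. Sigma \textbf{11} (2023); arXiv:2111.08122.

\bibitem[Jos19]{Jos} M.~Joseph, \emph{Antichain toggling and rowmotion}, Electron. J. Combin. \textbf{26} (2019); arXiv:1709.09331.

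\bibitem[Mar75]{Mar} G.~Markowsky, \emph{The factorization and representation of lattices}, Trans. Amer. Math. Soc. \textbf{203} (1975), 185--200.

\bibitem[M\"uh23]{Muh} H.~M\"uhle, \emph{Extremality, left-modularity and semidistributivity}, Algebra Universalis \textbf{84} (2023).

\bibitem[Str18]{Str} J.~Striker, \emph{Rowmotion and generalized toggle groups}, Discrete Math. Theor. Comput. Sci. \textbf{20} (2018), no.~1.

\bibitem[Tho06]{Tho} H.~Thomas, \emph{An analogue of distributivity for ungraded lattices}, Order \textbf{23} (2006), 249--269.

\bibitem[TW19a]{TW} H.~Thomas and N.~Williams, \emph{Rowmotion in slow motion}, Proc. Lond. Math. Soc. \textbf{119} (2019), 1149--1178. Numbering follows arXiv:1712.10123.

\bibitem[TW19b]{TW2} H.~Thomas and N.~Williams, \emph{Independence posets}, J. Comb. \textbf{10} (2019), 545--578. Numbering follows arXiv:1805.00815.

\end{thebibliography}

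\end{document}
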